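# THE REVISED GCH WITHOUT PCF THEORY

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

[We recall Shelah's revised GCH theorem and compare the present proof with earlier ones.]

**§1 The minimal functions proof**

[We prove the theorem for every uncountable strong limit $\mu$. A least counterexample $\lambda$ gives $\lambda^+$ functions, each minimal among those that differ almost everywhere from its predecessors. An initial segment of this sequence codes the covering family that was supposed not to exist.]

**§2 The pcf form**

[We deduce in a few lines the corresponding bound on true cofinalities. This is not used in §1.]

## §0 Introduction

The generalized continuum hypothesis says that $\lambda^\theta=\lambda$ whenever $\theta<\lambda$ are regular, and ZFC does not decide it. Shelah [Sh:460] found that a good part of it becomes provable if one is allowed to break a set of size $\theta$ into fewer than $\theta$ pieces before counting. His *revised power* $\lambda^{[\theta]}$ is the least size of a family $\mathcal P\subseteq[\lambda]^\theta$ such that each member of $[\lambda]^\theta$ is covered by fewer than $\theta$ members of $\mathcal P$. Our purpose is to give a short elementary proof of his main result, [Sh:460, 0.1].

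**0.1 The revised GCH theorem** (Shelah). *Let $\mu$ be an uncountable strong limit cardinal and let $\lambda\ge\mu$. There is $\kappa<\mu$ such that:*

*(a) $\lambda^{[\theta]}=\lambda$ whenever $\kappa\le\theta<\mu$;*

*(b) for some $\mathcal P\subseteq[\lambda]^{<\mu}$ of size $\lambda$, each $X\in[\lambda]^{<\mu}$ is a union of fewer than $\kappa$ members of $\mathcal P$. If $\mu$ is singular, so is each $X\in[\lambda]^{\mu}$.*

*Proof.* See 1.3. $\square$

For regular $\mu$, a union of fewer than $\mu$ sets of size $<\mu$ has size $<\mu$. So the last sentence of (b) is necessarily confined to singular $\mu$; compare [Sh:460, 1.3].

There are three proofs in [Sh:460], one by generic ultrapowers and two by pcf calculus. Each bounds true cofinalities and then reaches 0.1 through the "cov versus pp" theorem [Sh:g, II.5.4]. Eisworth simplified the third proof [Ei21] and has recently given a direct proof of cov versus pp [Ei26]; both arguments use pcf generators. There is another proof in [Sh:513] and a version for ranks in [Sh:938]. Matet [Ma] compares the various formulations.

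The simplest earlier proof known to us, and the closest to ours, is that of [Sh:829, §1], presented by Abraham and Magidor in [AM, §8]. It works with the cardinal $T_J(f)$, which measures the families of functions below $f$ that are pairwise different modulo an ideal $J$. It too draws on pcf theory.

We keep Shelah's overall plan: argue by induction on $\lambda$, represent $\lambda$ inside a product of smaller ordinals found by a minimality argument, and apply the induction hypothesis to each factor. Several devices are also borrowed.

- Almost everywhere different functions and the well-foundedness of $<_J$ are the tools of Galvin and Hajnal [GH].
- Our ideals $I_\alpha$, and the sorting of functions according to them, are modelled on the ideals $J[f,D]$ attached to the Galvin–Hajnal rank (see [Sh:835]).
- Pasting $\operatorname{cf}(\mu)$ functions together to contradict minimality occurs in [Ei21].
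- The ideal of "already covered" sets in Stage A is standard.

The simplification comes from one recursion. Rather than minimize a function subject to the size of the product below it, we keep choosing a minimal function that differs from all those already chosen. At a suitable stage $\delta$, the earlier functions then do two jobs: they supply $\lambda$ points to be covered, and they supply $\lambda$ codes for the covering sets.

As a result the proof needs no true cofinalities, exact upper bounds, generators, elementary submodels or forcing. It has no cases according to $\operatorname{cf}(\lambda)$, and it treats regular and singular $\mu$ together. Nothing is quoted beyond elementary cardinal arithmetic.

The proof occupies §1, and §2 recovers the pcf form of the theorem. We do not treat the further results of [Sh:460], such as the variants in which $\mu$ is not a strong limit.

## §1 The minimal functions proof

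Fix an uncountable strong limit cardinal $\mu$, and call a set *small* if its size is less than $\mu$. If $\sigma$ and $\theta$ are small cardinals, so are $\sigma^\theta$ and $2^{2^\theta}$. Put $\tau=\operatorname{cf}(\mu)$ if $\mu$ is singular, and $\tau=\aleph_0$ if $\mu$ is regular. In both cases $\tau$ is small.

**1.1 Definition.** A set $Z$ is *$\sigma$-good* if there is a family of at most $|Z|$ small subsets of $Z$ such that each small subset of $Z$ is covered by at most $\sigma$ members of the family. It is *good* if it is $\sigma$-good for some $\sigma<\mu$.

Being $\sigma$-good depends only on $|Z|$ and is preserved when $\sigma$ increases. Small sets are trivially good.

**1.2 Theorem.** *Every set is good.*

We first check that this is enough.

**1.3 Conclusion.** *Theorem 0.1 holds.*

*Proof.* Take a family witnessing that $\lambda$ is $\sigma$-good, where $\tau\le\sigma<\mu$. Let $\mathcal P$ consist of all subsets of its members, and let $\kappa=\sigma^+$. Then $|\mathcal P|\le\lambda\cdot\mu=\lambda$, with equality because $\mathcal P$ contains all singletons. Each small $X\subseteq\lambda$ is a union of at most $\sigma$ members of $\mathcal P$. If $\mu$ is singular, a set of size $\mu$ is a union of $\tau\le\sigma$ small sets. This gives (b).

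Let $\kappa\le\theta<\mu$. By (b), the family $\{p\cup\theta: p\in\mathcal P,\ |p|\le\theta\}$ shows that $\lambda^{[\theta]}\le\lambda$. Fewer than $\lambda$ sets of size $\theta$ cannot cover $\lambda$, so (a) follows. $\square_{1.3}$

By a *complete ideal* on a cardinal $\theta$ we mean an ideal $J$ of subsets of $\theta$ that is closed under unions of $\tau$ sets and has $\theta\notin J$. For ordinal-valued functions $f,g$ on $\theta$, let $[f=g]$ denote $\{i<\theta:f(i)=g(i)\}$, and similarly for other relations. Write $f\ne_J g$ if $[f=g]\in J$, and $f<_Jg$ if $[f\ge g]\in J$.

**1.4 Observation.** *Let $J$ be a complete ideal on $\theta<\mu$.*

*(1) The relation $<_J$ is well-founded.*

*(2) If $A\subseteq\theta$, $A\notin J$ and $\nu_i<\mu$ for $i\in A$, then $\sup_{i\in A'}\nu_i<\mu$ for some $A'\subseteq A$ with $A'\notin J$.*

*Proof.* (1) If $g_{n+1}<_Jg_n$ for all $n<\omega$, some $i$ lies outside all the sets $[g_{n+1}\ge g_n]$. Then the ordinals $g_n(i)$ decrease forever, which is impossible.

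(2) If $\mu$ is regular, take $A'=A$. Otherwise $A$ is a union of $\tau$ sets on each of which the $\nu_i$ are bounded below $\mu$, and one of these sets is not in $J$. $\square_{1.4}$

**1.5 Proof of 1.2.** Suppose that $\lambda$ is the least cardinal that is not good. Then $\lambda\ge\mu$, and every ordinal below $\lambda$ is good. We shall find a good set $Z$ of size $\lambda$.

**Stage A: The ideal.** There are a cardinal $\theta<\mu$ and a complete ideal $J$ on $\theta$ such that

$(*)_1$ for each $F\subseteq{}^\theta\lambda$ with $|F|\le\lambda$, some $g\in{}^\theta\lambda$ satisfies $g\ne_Jf$ for all $f\in F$.

[Why? Otherwise choose a counterexample $F_{\theta,J}$ for each pair $(\theta,J)$. There are at most $\mu$ pairs, so the ranges of all the functions in all the $F_{\theta,J}$ form a family $\mathcal R$ of at most $\lambda$ small sets. As $\lambda$ is not $\tau$-good, there are $\theta<\mu$ and $g\in{}^\theta\lambda$ whose range cannot be covered by at most $\tau$ members of $\mathcal R$. Hence
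$$J=\{A\subseteq\theta: g[A]\text{ is covered by at most $\tau$ members of }\mathcal R\}$$
is a complete ideal. For each $f\in F_{\theta,J}$, the function $g$ maps $[g=f]$ into $\operatorname{ran}(f)\in\mathcal R$, so $g\ne_Jf$. This contradicts the choice of $F_{\theta,J}$.]

**Stage B: The functions.** Fix such $\theta$ and $J$. By recursion on $\alpha<\lambda^+$, using $(*)_1$ and 1.4(1), choose a $<_J$-minimal member $f_\alpha$ of
$$W_\alpha=\{g\in{}^\theta\lambda: g\ne_Jf_\beta\text{ for all }\beta<\alpha\}.$$
Let $I_\alpha$ consist of the sets on which $f_\alpha$ can still be lowered:
$$I_\alpha=\{A\subseteq\theta: A\cap[g\ge f_\alpha]\in J\text{ for some }g\in W_\alpha\}.$$

$(*)_2$ $I_\alpha$ is a complete ideal containing $J$.

[Why? It is closed under subsets, it contains $J$ (take $g=f_\alpha$), and $\theta\notin I_\alpha$ by minimality. Suppose that $g_j$ witnesses $A_j\in I_\alpha$ for $j<\tau$. Put $g(i)=g_j(i)$ for the least $j$ with $i\in A_j$, and $g(i)=g_0(i)$ if there is no such $j$. For $\beta<\alpha$ we have $[g=f_\beta]\subseteq\bigcup_j[g_j=f_\beta]\in J$, so $g\in W_\alpha$. Also $(\bigcup_jA_j)\cap[g\ge f_\alpha]\subseteq\bigcup_j(A_j\cap[g_j\ge f_\alpha])\in J$.]

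As $2^{2^\theta}<\lambda$, a single ideal $I$ occurs as $I_\alpha$ for $\lambda^+$ many $\alpha$. Choose $\delta<\lambda^+$ with $I_\delta=I$ such that
$$Z=\{\alpha<\delta:I_\alpha=I\}$$
has size $\lambda$, and put $h=f_\delta$. We need two properties of $h$.

$(*)_3$ If $\alpha\in Z$, then $[h\le f_\alpha]\in I$.

[Why? As $h\in W_\alpha$, it witnesses that $[h<f_\alpha]\in I_\alpha=I$. Also $[h=f_\alpha]\in J\subseteq I$.]

$(*)_4$ If $D\subseteq\theta$, $D\notin I$ and $c\in\prod_{i\in D}h(i)$, then $\{i\in D:c(i)=f_\beta(i)\}\notin J$ for some $\beta<\delta$.

[Why? Otherwise the function equal to $c$ on $D$ and to $h$ elsewhere belongs to $W_\delta$, and it witnesses that $D\in I_\delta=I$.]

**Stage C: The covering family.** For $i<\theta$, the ordinal $h(i)<\lambda$ is $\sigma_i$-good for some $\sigma_i<\mu$. List a witnessing family as $\{p_{i,\xi}:\xi<h(i)\}$, with repetitions if necessary, and put $p_{i,\xi}=\emptyset$ for $\xi\ge h(i)$. By 1.4(2) applied to $I$, there are $B\subseteq\theta$ with $B\notin I$ and an infinite cardinal $\sigma<\mu$ such that $\sigma_i\le\sigma$ for all $i\in B$.

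For $\beta<\delta$ and $A\subseteq\theta$, let
$$Q_{\beta,A}=\{\alpha\in Z: f_\alpha(i)\in p_{i,f_\beta(i)}\text{ for all }i\in A\}.$$
There are at most $\lambda\cdot2^\theta=\lambda$ such sets. We show that the small ones witness that $Z$ is $\sigma^\theta$-good.

Let $X\subseteq Z$ be small. For each $i\in B$, choose $C_i\subseteq h(i)$ with $|C_i|\le\sigma$ and
$$\{f_\alpha(i):\alpha\in X\}\cap h(i)\subseteq\bigcup_{\xi\in C_i}p_{i,\xi}.$$
For $\alpha\in X$, the set $D_\alpha=B\cap[f_\alpha<h]$ is not in $I$, by $(*)_3$. Choose a *code* $c_\alpha\in\prod_{i\in D_\alpha}C_i$ such that
$$f_\alpha(i)\in p_{i,c_\alpha(i)}\quad\text{for all }i\in D_\alpha.$$
At most $(\sigma+1)^\theta=\sigma^\theta$ codes occur. So it suffices to prove

$(*)_5$ for each code $c$ that occurs, $\{\alpha\in X:c_\alpha=c\}$ is contained in one small $Q_{\beta,A}$.

[Why? By $(*)_4$, there are $\beta<\delta$ and $A\subseteq\operatorname{dom}(c)$ with $A\notin J$ such that $c$ and $f_\beta$ agree on $A$. By 1.4(2) we may shrink $A$, keeping $A\notin J$, so that for some $\nu<\mu$ we have $|p_{i,c(i)}|\le\nu$ for all $i\in A$. Every $\alpha\in X$ with code $c$ belongs to $Q_{\beta,A}$.

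The map $\alpha\mapsto f_\alpha{\restriction}A$ sends $Q_{\beta,A}$ into $\prod_{i\in A}p_{i,c(i)}$. It is one-to-one, because $A\notin J$ and $f_\alpha\ne_Jf_{\alpha'}$ for $\alpha\ne\alpha'$. Hence $|Q_{\beta,A}|\le\nu^\theta<\mu$.]

Thus $Z$ is $\sigma^\theta$-good. Since $\sigma^\theta<\mu$ and $|Z|=\lambda$, this contradicts the choice of $\lambda$. $\square_{1.2}$

## §2 The pcf form

In [Sh:460] the covering theorem is deduced from a bound on true cofinalities. The opposite direction is easy and well known (see, for example, [Ei26, §3]). We include it to show that 1.2 also gives the conclusion of [Sh:460, 2.1] for strong limit $\mu$.

Recall that $\prod\mathfrak a/J$ has *true cofinality* $\chi$ if $\chi$ is regular and $\prod\mathfrak a$ contains a $<_J$-increasing, $<_J$-cofinal sequence of length $\chi$.

**2.1 Conclusion.** *Let $\mu$ be a singular strong limit cardinal and let $\lambda>\mu$. There is $\kappa<\mu$ with the following property. If $\mathfrak a$ is a set of at most $\mu$ regular cardinals from the interval $(\mu,\lambda)$, $J$ is a proper $\kappa$-complete ideal on $\mathfrak a$, and $\prod\mathfrak a/J$ has true cofinality $\chi$, then $\chi<\lambda$.*

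*Proof.* Using 1.2, choose a cardinal $\sigma$ with $\tau\le\sigma<\mu$ as follows. If $\lambda$ is singular, require that $\lambda$ be $\sigma$-good. If $\lambda$ is regular, require that unboundedly many ordinals below $\lambda$ be $\sigma$-good; this is possible as $\mu<\lambda$. Put $\kappa=\sigma^+$.

Suppose that $\mathfrak a,J,\chi$ are as stated and $\chi\ge\lambda$. There is a $\sigma$-good ordinal $\gamma$ with $\mathfrak a\subseteq\gamma<\chi$: take $\gamma=\lambda$ in the singular case, and a suitable $\gamma<\lambda$ above $\sup\mathfrak a$ in the regular case. Let $\mathcal P$ witness that $\gamma$ is $\sigma$-good.

For $p\in\mathcal P$, define $g_p\in\prod\mathfrak a$ by $g_p(\rho)=\sup(p\cap\rho)$. Since $|\mathcal P|<\chi$, some $g\in\prod\mathfrak a$ satisfies $g_p<_Jg$ for all $p\in\mathcal P$. The range of $g$ is a union of $\tau$ small subsets of $\gamma$, so at most $\sigma$ members of $\mathcal P$ cover it. If $g(\rho)\in p$, then $g(\rho)\le g_p(\rho)$. Hence $\mathfrak a$ is a union of at most $\sigma$ sets $[g\le g_p]\in J$, a contradiction. $\square_{2.1}$
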